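\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\eu}{\mathrm{e}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\rest}{rest}

\begin{document}

\title{Additive Energy Governs the Access-Redundancy Tradeoff of Quantized Linear Computations}
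\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A vector of $k$ real numbers is encoded linearly on $\nu k$ servers, so that its inner product with any coefficient vector over a finite set $\cA$ can be obtained from $(1-\delta)k$ of them. We determine the largest possible saving $\delta$, for every set $\cA$ and every redundancy $\nu\ge2$, up to a factor polylogarithmic in $\nu/\delta$. At constant redundancy, the previous bounds were exponentially far apart. The answer is an explicit expression in the additive energies of $\cA$. It is achieved by one systematic encoding, built from graphs of large girth, which does not depend on $\cA$, and the converse holds for all linear encodings. At constant redundancy the optimal saving is $\Theta(1/\log q)$ for uniform quantization with $q$ levels, and $q^{-1/4+o(1)}$ for quantization to $q$ powers of two. For a set of coefficient complexity $\theta$ it lies between the orders $1/(\theta\log\theta)$ and $\theta^{-1/4}$, and both ends are essentially attained. This answers the question of Ramkumar, Raviv, and Tamo about a converse that depends on the coefficient complexity. For uniform quantization we also find the exact Pareto front in the limit of many levels: at redundancy $q^{\alpha}$, the optimal access ratio tends to $1/(1+\alpha)$.
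\end{abstract}

\section{Introduction}
A user stores a data vector $\bx\in\bR^k$ on $n$ servers (``nodes''), each of which holds one linear combination of its entries. Later the user needs an inner product $\bw\bx^\intercal$, and would like to contact as few nodes as possible. The vector $\bw$ is unknown at storage time, but its entries are known to lie in a finite set $\cA$, as happens when $\bw$ holds the weights of a quantized model. Reading $k$ nodes always suffices. The question is what fraction $\delta$ of these $k$ accesses can be saved when the redundancy $n/k$ is at most $\nu$.

Ramkumar, Raviv, and Tamo~\cite{RRT} posed the problem of finding this tradeoff for every coefficient set. They introduced the \emph{coefficient complexity} $C(\cA)$, which is the least number of two-element sets whose sum contains $\cA$, and reduced a computation over $\cA$ to $C(\cA)$ two-valued ones. Their converse is a counting bound that involves only the size $q$ of $\cA$. They asked whether their techniques are optimal, and whether some converse depends on $C(\cA)$.

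When $\nu\ge q^2$, storing all patterns on short blocks gives an access ratio within a constant factor of the counting bound. Much less is known at smaller redundancy, which is the affordable range for a quantizer with many levels. For constant $\nu$, the known protocols save about a $1/q$ fraction of the accesses, whereas the counting bound allows a fraction of order $1/\log q$. It was not known whether the order of the saving depends on anything other than $q$. We show that it does, and identify the quantity on which it depends.

\subsection*{Our Contributions}
\begin{itemize}[leftmargin=*]
\item We define a function $\Psi_\cA(\nu)$ through the additive energies of distributions on $\cA$, and prove that it equals the optimal saving up to a polylogarithmic factor, for all $\cA$ and all $\nu\ge2$ (Theorem~\ref{thm:main}).

\item The protocol behind this result is \emph{universal}, meaning that its encoding depends only on $\nu$. It is systematic, and each node stores a plain sum of data entries. Hence knowing the quantizer at storage time improves the saving by at most a polylogarithmic factor.

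\item For uniform quantization we find the saving up to an absolute constant for all $q$ and all $\nu\ge2$, and we find the limiting Pareto front exactly (Theorem~\ref{thm:uniform}). At redundancy $q^\alpha$ the access ratio tends to $1/(1+\alpha)$, where the reduction of~\cite{RRT} gives $1/\alpha$. In contrast, for powers of two it tends to $1$ whenever $\alpha<1/2$ (Corollary~\ref{cor:log}).

\item We bound the saving from both sides in terms of $C(\cA)$, and show that the two bounds are essentially the best possible (Theorem~\ref{thm:complexity}). We also find the order of the saving for the joint computation of several two-valued queries at constant redundancy (Corollary~\ref{cor:joint}). Table~\ref{tab} compares some of these results with the earlier bounds.
\end{itemize}

\begin{table}[ht]
\centering
\caption{The optimal saving at a fixed redundancy $\nu\ge2$.}\label{tab}
\begin{tabular}{lccc}
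\toprule
Computation & Previously achievable & Counting bound & This paper\\
\midrule
$\cA=\{0,1,\dots,q-1\}$ & $1/q$ & $O(1/\log q)$ & $\Theta(1/\log q)$\\
$\cA=\{1,2,4,\dots,2^{q-1}\}$ & $1/q$ & $O(1/\log q)$ & $q^{-1/4+o(1)}$\\
$\theta$ joint $\{\pm1\}$ queries & $2^{-\theta}$ & $O(1/\theta)$ & $\Theta(1/(\theta\log\theta))$\\
\bottomrule
\end{tabular}
\end{table}

\subsection*{Organization of the Paper}
Section~\ref{sec:prelim} defines the problem, states the main theorem, and reviews related work. The universal protocol is built in Section~\ref{sec:protocol}, and the converse is proved in Section~\ref{sec:converse}. Section~\ref{sec:quantizers} treats uniform and logarithmic quantization. Section~\ref{sec:complexity} deals with coefficient complexity and joint computation, and Section~\ref{sec:discussion} lists what remains open.

\section{Preliminaries}\label{sec:prelim}
Throughout, $\cA\subset\bR$ is a finite set of size $q\ge2$. We write $\cA^{+t}$ for the set of sums of $t$ elements of $\cA$, repetitions allowed, with $\cA^{+0}=\{0\}$. Logarithms are to base $2$, and the constants in $O$, $\Omega$, and $\Theta$ are absolute unless stated otherwise. Functions on $\bR$ are finitely supported. Their norms and convolutions are taken with respect to counting measure, and $\mu^{*h}$ is the $h$-fold convolution of $\mu$. A path in a graph has at least one edge and no repeated vertex.

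\subsection{Problem statement}
An encoding is a matrix $M\in\bR^{k\times n}$, and node $i$ stores the $i$'th entry of $\bx M$. We identify a node with its column. A set of nodes determines $\bw\bx^\intercal$ for all $\bx$ if and only if its span contains $\bw$. Indeed, if it does not, then some $\bx$ is orthogonal to these nodes but not to $\bw$, and the nodes cannot tell $\bx$ from zero. Thus nothing is lost by assuming linear decoding.

An \emph{$\cA$-protocol} with parameters $(k,n,\ell)$ is therefore a family of $n$ vectors in $\bR^k$ such that every $\bw\in\cA^k$ is a linear combination of at most $\ell$ of them. Since $\cA^k$ spans $\bR^k$, we have $n\ge k$, and we may assume $\ell\le k$. As in~\cite{RRT}, a pair is \emph{$\cA$-feasible} if it is the limit of $(n/k,\ell/k)$ along a sequence of $\cA$-protocols with $k\to\infty$. Any single protocol gives a feasible pair, by repeating it on disjoint blocks of coordinates.

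\begin{definition}
The \emph{optimal saving} at redundancy $\nu$ is
\[
\delta_\cA(\nu)\triangleq\sup\{1-\lambda \mid (\nu',\lambda)\text{ is $\cA$-feasible for some }\nu'\le\nu\}.
\]
\end{definition}
The Pareto front is thus described by the function $1-\delta_\cA(\nu)$. We will use the counting bound in the following form.

\begin{lemma}[{\cite[Sec.~VIII]{RRT}}]\label{lem:count}
For all $\nu\ge1$ we have $\delta_\cA(\nu)\le\log(\eu\nu)/\log(q\nu)$.
\end{lemma}
\begin{proof}
A subspace of dimension at most $\ell$ projects injectively to some $\ell$ coordinates, so it contains at most $q^\ell$ points of $\cA^k$. Hence $q^k\le\binom n\ell q^\ell\le(\eu k/\ell)^\ell(qn/k)^\ell\le \eu^k(qn/k)^\ell$. Take logarithms.
\end{proof}

\subsection{Additive energy}
Let $\mu$ be a probability distribution on $\cA$, and let $X_1,X_2,\dots$ be independent samples from it. The $h$'th \emph{additive energy} of $\mu$ and its normalized version are
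\[
E_h(\mu)\triangleq\Pr[X_1+\dots+X_h=X_{h+1}+\dots+X_{2h}]=\|\mu^{*h}\|_2^2,
\qquad \gamma_h(\mu)\triangleq E_h(\mu)^{1/(2h)} .
\]
\begin{definition}
For $\nu\ge1$, let
\[
\Psi_\cA(\nu)\triangleq\inf_{\mu}\ \sum_{h=1}^\infty\frac{\min\big\{1,\sqrt{\nu\gamma_h(\mu)}\big\}}{h^2},
\]
where the infimum is over all probability distributions on $\cA$.
\end{definition}
Since $E_1(\mu)\ge1/q$ and $\sum_hh^{-2}<2$, we always have
\begin{equation}\label{eq:psi}
\min\{1,\sqrt\nu\,q^{-1/4}\}\le\Psi_\cA(\nu)<2 .
\end{equation}

\begin{example}
If $\mu$ is uniform on $\{0,\dots,q-1\}$, then $1/(hq)\le E_h(\mu)\le1/q$. For constant $\nu$, the series is then dominated by the terms with $h$ of order $\log q$. If $\mu$ is uniform on $q$ numbers that are linearly independent over $\bQ$, then $q^{-h}\le E_h(\mu)\le h!\,q^{-h}$, and the series has the order of its first term.
\end{example}

Our main result follows from Theorem~\ref{thm:protocol}(b) and Theorem~\ref{thm:converse} below.

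\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ with the following property. For every finite $\cA\subset\bR$ with $|\cA|\ge2$ and every $\nu\ge2$, the number $\Psi=\Psi_\cA(\nu)$ satisfies
\[
\frac{c\,\Psi}{\log^5(4\nu/\Psi)}\ \le\ \delta_\cA(\nu)\ \le\ 3\Psi .
\]
Moreover, $\delta_\cA(\nu^{1+\eta})\ge c\,\eta^5\,\Psi/\log^5(4/\Psi)$ for every $0<\eta\le1$. Both lower bounds are achieved by systematic encodings that do not depend on $\cA$.
\end{theorem}
The last inequality is the useful one when $\nu$ is very large, because its loss does not involve $\log\nu$.

We use three classical facts. A finite set $\cB\subset\bR$ is \emph{dissociated} if its $2^{|\cB|}$ subset sums are distinct.
\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item\label{F:girth} For all $\Delta\ge2$ and $g$ there is a $\Delta$-regular bipartite graph of girth greater than $g$ (take the bipartite double cover of a graph from~\cite{ES}).
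\item\label{F:edmonds} If every subfamily $T$ of a finite family of vectors has rank at least $|T|/r$, where $r$ is a positive integer, then the family can be partitioned into $r$ linearly independent, possibly empty, subfamilies~\cite{Edmonds}.
\item\label{F:rudin} (Rudin's inequality~\cite{Rudin}, see also~\cite[Ch.~4]{TV}.) There is an absolute constant $C_1$ such that the uniform distribution $\mu$ on a nonempty dissociated set $\cB$ has $E_h(\mu)\le(C_1h/|\cB|)^h$ for all $h\ge1$.
\end{enumerate}

\subsection{Related work}
Over a finite field, the tradeoff is the covering radius problem for linear codes~\cite{CHLL}. Over $\bR$, binary covering codes were applied to $\{0,1\}$ coefficients in~\cite{HBA}. These protocols were improved in~\cite{RRT}, where it is shown that a $\{\pm1\}$-feasible pair $(\nu,\lambda)$ yields the $\cA$-feasible pair $(\nu,C(\cA)\lambda)$, and that a saving of $2^{-C(\cA)}$ is possible at redundancy one. Storing the sum of all entries, and subtracting the most frequent coefficient, gives a saving of $1/q$. Non-binary covering codes were used in~\cite{RRT2}. Li and Wootters~\cite{LW} strengthened the counting bound for $q=2$. To our knowledge, no earlier converse distinguishes between two sets of the same size.

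Some of our tools come from other areas. Lemma~\ref{lem:holder} is an inequality of Hal\'asz type~\cite{Halasz}, and its proof, which splits the vectors into independent sets and applies H\"older's inequality, follows Ferber, Jain, and Zhao~\cite{FJZ}. The balanced paths of Section~\ref{sec:protocol} are signed relatives of the parity paths of~\cite{BMWW}, and the count in Lemma~\ref{lem:overlap} is the usual one behind the Moore bound. For $q$ labels that are linearly independent over $\bQ$, Proposition~\ref{prop:path}(b) has a threshold near degree $\sqrt q$. This parallels the known threshold for short cycles in subgraphs of the hypercube~\cite{Chung,Conlon}. The last step of Theorem~\ref{thm:uniform} is the standard covering by random translates.

\section{A Universal Protocol}\label{sec:protocol}
In this section we prove the lower bounds of Theorem~\ref{thm:main}. Section~\ref{sec:layers} places the coordinates on the edges of a graph, in such a way that a path whose coefficients have alternating sum zero saves one access. Section~\ref{sec:paths} shows that large additive energy forces short paths of this kind, however the coefficients are arranged. Section~\ref{sec:assemble} combines the two.

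\subsection{Encoding on a graph}\label{sec:layers}
The idea is visible with four coordinates. If $w_1-w_2+w_3-w_4=0$, then
\[
\sum_{i=1}^4w_ix_i=w_1(x_1+x_2)+(w_2-w_1)(x_2+x_3)+w_4(x_3+x_4),
\]
so three stored sums replace four data entries. In general, given labels $w_e\in\bR$ on the edges of a graph, we call a path with edges $e_1,\dots,e_r$ \emph{balanced} if $\sum_i(-1)^iw_{e_i}=0$.

Balanced paths are easier to find when the degree is large, but then it is too costly to store a sum for every two adjacent edges. We therefore let one node serve many such pairs.

\begin{definition}
A \emph{$(d,s)$-layer} is a $ds$-regular bipartite graph whose edges are identified with the $k$ coordinates, together with a partition of the edges at each vertex into $d$ \emph{bundles} of size $s$. For every vertex, and every two (possibly equal) bundles at that vertex, the layer has a node that stores the sum of $x_e$ over the union of the two bundles.
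\end{definition}
A layer has $k/(ds)$ vertices on each side, and hence $2\frac{k}{ds}\binom{d+1}2=k(d+1)/s$ nodes.

\begin{lemma}\label{lem:decode}
Label the edges of a layer by $\bw\in\bR^k$. Suppose that there are $J$ balanced paths such that no bundle contains edges of two of them. Then $\bw\bx^\intercal$ can be computed from at most $k-J$ nodes, each of which is a node of the layer or a single entry of $\bx$.
\end{lemma}
\begin{proof}
Consider one of the paths, with edges $e_1,\dots,e_r$. For $1\le i<r$, let $N_i$ be the union of the bundles that contain $e_i$ and $e_{i+1}$ at their common vertex. The set $N_i$ contains no third edge of this path, and no edge of another path. Put $c_0=0$ and $c_i=w_{e_i}-c_{i-1}$. Since the path is balanced, $c_r=0$. Hence the vector $\sum_{i=1}^{r-1}c_i\mathbf 1_{N_i}$ has the entry $c_{i-1}+c_i=w_{e_i}$ at $e_i$, and vanishes on the other paths.

Subtract these $J$ vectors from $\bw$. What remains vanishes on all the paths, and its inner product with $\bx$ is found by reading the entries outside the paths. Each path of length $r$ thus costs $r-1$ accesses.
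\end{proof}

\subsection{Balanced paths}\label{sec:paths}
Throughout this subsection, $K\ge2$ and $t\ge1$ are integers, and $G$ is a bipartite graph with $m$ left vertices, $m$ right vertices, a nonempty edge set $\cE$, and labels $w_e\in\bR$. We assume that
\begin{equation}\label{eq:assume}
\text{$G$ has girth greater than $4t$, and no balanced path of length at most $4t$,}
\end{equation}
and we bound $|\cE|$ from above.

For a finite family of nonnegative numbers, let $\rest_e a_e\triangleq\sum_ea_e-\max_ea_e$, with value $0$ for the empty family. The following properties are immediate.
\begin{enumerate}[label=(R\arabic*),leftmargin=*]
\item\label{R1} If $j\ge1$ of the numbers $a_e$ are at least $a$, then $\rest_ea_e\ge(j-1)a$.
\item\label{R2} $\rest_e(a_e+b_e)\ge\rest_ea_e+\rest_eb_e$.
\item\label{R3} $\rest_ea_e=\int_0^\infty\rest_e\mathbf 1[a_e>y]\,dy$.
\end{enumerate}
For a function $p\ge0$ on $\bR$ and a right vertex $v$, define
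\[
D_p(v)\triangleq\sum_{z\in\bR}\ \rest_{e\ni v}\ p(z-w_e).
\]
If $p$ is a distribution, then $D_p(v)/\deg(v)$ is the error probability of maximum likelihood decoding when the labels at $v$ are used as a code over the additive channel with noise $p$. The first lemma says that, on average, these codes are good for \emph{every} noise of moderate support.

\begin{lemma}\label{lem:overlap}
If $p\ge0$ and $|\supp p|\le K^t$, then $\sum_vD_p(v)\le Km\|p\|_1$, where $v$ runs over the right vertices.
\end{lemma}
\begin{proof}
By~\ref{R3}, it suffices to treat the indicator $p$ of a set $P$ with $|P|\le K^t$. Form a bipartite graph $G'$ whose left vertices are the pairs $(u,y)$, with $u$ a left vertex of $G$ and $y\in P$. For each edge $e=uv$ of $G$ and each $y\in P$, join $(u,y)$ to the right vertex $(v,y+w_e)$. Then $\sum_vD_p(v)$ is the sum of $\max\{\deg-1,0\}$ over the right vertices of $G'$.

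Suppose that this sum exceeds $Km|P|$. Repeatedly delete a left vertex of degree at most $K$, or a right vertex of degree at most $1$. A deletion of the first kind lowers the sum by at most $K$ and happens at most $m|P|$ times, and a deletion of the second kind does not change it. So we are left with a nonempty graph in which left degrees are at least $K+1$ and right degrees are at least $2$.

From a left vertex of this graph there are more than $K^t\ge|P|$ non-backtracking walks of length $2t$. Two of them end at left vertices with the same second coordinate. Remove their common initial part and join the two remainders. The result is a non-backtracking walk of positive length at most $4t$, whose two ends have the same second coordinate.

Distinct edges at a vertex of $G'$ lie over distinct edges of $G$, so this walk projects to a non-backtracking walk in $G$. By the girth assumption, the projection is a path. Along the walk the second coordinate changes alternately by $+w_e$ and $-w_e$, so the path is balanced. This contradicts~\eqref{eq:assume}.
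\end{proof}

The next lemma applies Lemma~\ref{lem:overlap} twice. In the second application the noise is a sum of two independent terms, and the decoder cannot tell to which of them the label was added.

\begin{lemma}\label{lem:weak}
Let $f,g\ge0$ satisfy $\|f\|_2,\|g\|_2\le1$ and $|\supp f|\cdot|\supp g|\le K^t$. For $\rho\ge1$, let $Z_e=\{z\mid f(z-w_e)\ge\rho\,g(z)>0\}$. Then
\[
\sum_{e\in\cE}\sum_{z\in Z_e}g(z)^2\le\frac{3Km}{\rho}.
\]
\end{lemma}
\begin{proof}
We may assume that $g\ne0$. Put $p=f^2$ and $p'=g^2$, and write $p'(Z)=\sum_{z\in Z}p'(z)$. Both $p$ and $p*p'$ have total mass at most $1$ and support of size at most $K^t$. Note also that $p'(Z_e)\le\rho^{-2}$. For a right vertex $v$, let
\[
\sigma_v=\sum_{e\ni v}p'(Z_e),\qquad\tau_v=p'\Big(\bigcup_{e\ni v}Z_e\Big),
\]
and let $\sigma$ and $\tau$ be their averages over the $m$ right vertices. We must show that $\sigma\le3K/\rho$.

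If $z$ lies in exactly $j\ge1$ of the sets $Z_e$ with $e\ni v$, then $j$ of the numbers $p(z-w_e)$ are at least $\rho^2p'(z)$. By~\ref{R1} we get $D_p(v)\ge\rho^2(\sigma_v-\tau_v)$, and Lemma~\ref{lem:overlap} gives
\begin{equation}\label{eq:first}
\sigma-\tau\le K/\rho^2.
\end{equation}

To bound $\tau$, fix $v$ and choose disjoint sets $Z'_e\subseteq Z_e$, for $e\ni v$, with the same union as the $Z_e$. Define
\[
Q_e(z,z')=\tfrac12\big(p(z-w_e)\,p'(z')+p'(z)\,p(z'-w_e)\big).
\]
The sum of $Q_e(z,z')$ over the pairs with $z+z'=y$ is $(p*p')(y-w_e)$. Therefore~\ref{R2} gives $D_{p*p'}(v)\ge\sum_{z,z'}\rest_{e\ni v}Q_e(z,z')$. If $z\in Z'_e$ and $z'\in Z'_{e'}$ with $e\ne e'$, then both $Q_e(z,z')$ and $Q_{e'}(z,z')$ are at least $\frac12\rho^2p'(z)p'(z')$. By~\ref{R1},
\[
D_{p*p'}(v)\ge\frac{\rho^2}2\Big(\tau_v^2-\sum_{e\ni v}p'(Z'_e)^2\Big)\ge\frac12\big(\rho^2\tau_v^2-\tau_v\big).
\]
Lemma~\ref{lem:overlap} and convexity give $\rho^2\tau^2-\tau\le2K$. Thus $\rho\tau(\rho\tau-1)\le2K$, which forces $\rho\tau\le2K$. Together with~\eqref{eq:first}, this proves the lemma.
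\end{proof}

\begin{proposition}\label{prop:path}
Assume~\eqref{eq:assume}.
\begin{enumerate}[label=(\alph*)]
\item If all labels lie in $\cA$ and $|\cA^{+t}|\le K^t$, then $|\cE|\le2Km$.
\item Let $\mu$ be the distribution of the label of a uniformly random edge. If $0<\gamma\le\gamma_h(\mu)$ and $(2/\gamma)^{8h}\le K^t$, then
\[
|\cE|\le48Km\,\gamma^{-1}\log(16/\gamma).
\]
\end{enumerate}
\end{proposition}
\begin{proof}
(a) For some $0\le j<t$, the set $P=\cA^{+j}$ satisfies $|P+\cA|\le K|P|$. Also $|P|\le K^t$. Its indicator $p$ has $D_p(v)\ge\deg(v)|P|-|P+\cA|$, so Lemma~\ref{lem:overlap} gives $|\cE||P|-Km|P|\le Km|P|$.

(b) The norms $\|\mu^{*j}\|_2$ are nonincreasing in $j$. They start at $1$ for $j=0$, and are at least $\gamma^h$ for $j\le h$. Hence $\|\mu^{*(j+1)}\|_2\ge\gamma\|\mu^{*j}\|_2$ for some $0\le j<h$. Let $f_0$ and $g_0$ be $\mu^{*j}$ and $\mu^{*(j+1)}$, each scaled to unit $\ell_2$ norm. Then
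\[
\langle\mu*f_0,g_0\rangle\ge\gamma\qquad\text{and}\qquad\|f_0\|_1,\|g_0\|_1\le\gamma^{-h}.
\]
Obtain $f$ and $g$ from $f_0$ and $g_0$ by replacing all values below $\gamma^{h+2}/16$ with zero. Then $\|f_0-f\|_2^2\le(\gamma^{h+2}/16)\|f_0\|_1\le\gamma^2/16$, and likewise for $g$. Convolution with $\mu$ does not increase the $\ell_2$ norm, so $\langle\mu*f,g\rangle\ge\gamma/2$. That is,
\begin{equation}\label{eq:affinity}
\sum_{e\in\cE}\sum_zf(z-w_e)\,g(z)\ge\frac{\gamma|\cE|}2.
\end{equation}
Each of the two supports has size at most $16\gamma^{-2h-2}$, so the product of their sizes is at most $(2/\gamma)^{8h}\le K^t$.

Call $f(z-w_e)/g(z)$ the \emph{ratio} of a nonzero term in~\eqref{eq:affinity}. Exchanging $f$ with $g$ and negating all labels preserves both~\eqref{eq:assume} and the terms of~\eqref{eq:affinity}, and it inverts their ratios. We may therefore assume that the terms of ratio at least $1$ contribute at least $\gamma|\cE|/4$. The terms of ratio above $8/\gamma$ contribute at most $(\gamma/8)\|f\|_2^2|\cE|\le\gamma|\cE|/8$.

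Every remaining term has its ratio in an interval $[\rho,2\rho)$, where $\rho\in\{1,2,4,\dots\}$ and $\rho\le8/\gamma$. Such a term is at most $2\rho\,g(z)^2$, so by Lemma~\ref{lem:weak} each interval contributes at most $6Km$. There are at most $\log(16/\gamma)$ intervals, and hence $\gamma|\cE|/8\le6Km\log(16/\gamma)$.
\end{proof}

\subsection{The protocol}\label{sec:assemble}
Larger bundles allow a larger degree at the same redundancy, but leave room for fewer paths. Since the best bundle size depends on $\bw$, we store layers of many sizes. Fix $\nu\ge2$, and for $j\ge0$ let
\[
d_j=\lfloor\nu\rfloor2^j,\qquad s_j=8(j+1)^22^j .
\]
The $i$'th encoding in our sequence stores every entry of $\bx$, together with one $(d_j,s_j)$-layer of girth greater than $i$ for each $0\le j\le i$. Such layers exist on a common set of $k_i$ coordinates: take graphs from~\ref{F:girth}, let $k_i>k_{i-1}$ be a common multiple of their numbers of edges, and use disjoint copies. The redundancy increases to the limit
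\[
1+\sum_{j\ge0}\frac{d_j+1}{s_j}\le1+\frac\nu4\sum_{j\ge0}\frac1{(j+1)^2}\le1+\frac\nu2\le\nu .
\]

\begin{theorem}\label{thm:protocol}
For every finite $\cA$ with $|\cA|\ge2$, this sequence of encodings achieves the following savings.
\begin{enumerate}[label=(\alph*)]
\item If $t$ is a positive integer with $|\cA^{+t}|\le\lfloor\nu\rfloor^t$, then the saving is at least $1/(128t)$.
\item If $2\le\nu_0\le\nu$, then the saving is $\Omega(\Psi/L^5)$, where
\[
\Psi=\Psi_\cA(\nu_0)\qquad\text{and}\qquad L=\log\frac4\Psi+\frac{\log\nu}{\log(2\nu/\nu_0)}.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Let $i$ be large, let $k=k_i$, and fix $\bw\in\cA^k$. We collect balanced paths one at a time, each in some layer. A coordinate is \emph{blocked} if, in some layer, it lies in a bundle that contains an edge of a path collected in that layer. Otherwise it is \emph{free}. A path of length at most $4t$ in layer $j$ blocks at most $8ts_j$ coordinates. Each new path will consist of free coordinates, so the paths collected in any one layer satisfy the hypothesis of Lemma~\ref{lem:decode}. We continue as long as at least $k/2$ coordinates are free.

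(a) Use only layer $0$, and let $K=\lfloor\nu\rfloor$. This layer is $8K$-regular, so if it has $m$ vertices on each side, then at least $4Km$ edges are free. By Proposition~\ref{prop:path}(a), the free edges contain a balanced path of length at most $4t$. It blocks at most $64t$ coordinates. Hence we collect at least $k/(128t)$ paths.

(b) Note that $L\ge1$ by~\eqref{eq:psi}. Put
\[
R=2\nu/\nu_0,\qquad K=\lceil\sqrt R\,\rceil,\qquad H=\lceil2/\Psi\rceil,\qquad\psi=\frac{\Psi}{2(1+\ln H)}.
\]
Then $R,K\ge2$, $\psi=\Omega(\Psi/L)$, and $\log(1/\psi)=O(L)$.

Consider one step, and let $\mu$ be the empirical distribution of $\bw$ on the free coordinates. The series that defines $\Psi_\cA(\nu_0)$ has value at least $\Psi$ at $\mu$, and its terms with $h>H$ add up to at most $1/H\le\Psi/2$. Since $\sum_{h\le H}1/h\le1+\ln H$, there is an $h\le H$ with
\[
\min\big\{1,\sqrt{\nu_0\gamma_h(\mu)}\big\}\ge h\psi .
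\]
Thus $h\psi\le1$, and $\gamma\triangleq(h\psi)^2/\nu_0$ is at most $\gamma_h(\mu)$. As $\log\nu_0\le\log\nu\le L\log R$, we have $\log(16/\gamma)=O(L\log R)$. Consequently there is an integer $t=O(hL)$ with $(2/\gamma)^{8h}\le K^t$. Since $K\log R=O(R)$, there is also an absolute constant $C_0\ge1$ such that
\begin{equation}\label{eq:degree}
48K\gamma^{-1}\log(16/\gamma)\le\nu\kappa^2,\qquad\text{where }\kappa\triangleq\frac{\sqrt{C_0L}}{h\psi}\ge1 .
\end{equation}
Let $j\ge0$ be the least integer with $(j+1)2^j\ge\kappa$. By minimality $(j+1)2^j\le4\kappa$, and so
\[
j+1=O(L),\qquad s_j=O(L\kappa),\qquad d_js_j\ge8\lfloor\nu\rfloor\kappa^2\ge4\nu\kappa^2 .
\]
The bounds on $j$ and $t$ do not depend on $i$ or $\bw$. For large $i$, therefore, layer $j$ is present and has girth greater than $4t$. If it has $m$ vertices on each side, then at least $2\nu\kappa^2m$ of its edges are free. By~\eqref{eq:degree} and Proposition~\ref{prop:path}(b), the free edges contain a balanced path of length at most $4t$. We collect it, which blocks $8ts_j=O(L^{5/2}/\psi)$ coordinates at most.

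When the process stops, we have $\Omega(k\psi/L^{5/2})$ paths in $O(L)$ layers. One layer contains $\Omega(k\psi/L^{7/2})=\Omega(k\Psi/L^5)$ of them, and Lemma~\ref{lem:decode} applied to that layer completes the proof.
\end{proof}

If $\nu=\nu_0$, then $L=\log(4\nu/\Psi)$. If $\nu=\nu_0^{1+\eta}$ with $0<\eta\le1$, then $L\le\log(4/\Psi)+2/\eta\le(3/\eta)\log(4/\Psi)$. These two cases give the two lower bounds in Theorem~\ref{thm:main}.

\section{A Lower Bound on the Access}\label{sec:converse}
A vector $\bw$ that is served by $\ell$ nodes satisfies $k-\ell$ independent linear equations. The counting bound charges a factor $1/q$ for each equation. For a set with few additive relations, an equation that involves many coordinates is much less likely to hold. We make use of this by passing to subsystems of the equations in which every coordinate contributes to the cost.

\begin{lemma}\label{lem:holder}
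Let $(\bg_i)_{i\in U}$ be a finite family of real vectors in which every subfamily $T$ has rank at least $|T|/(2h)$. If the $w_i$ are independent samples from $\mu$, then $\Pr[\sum_{i\in U}w_i\bg_i=0]\le\gamma_h(\mu)^{|U|}$.
\end{lemma}
\begin{proof}
By~\ref{F:edmonds}, partition $U$ into sets $I_1,\dots,I_{2h}$ that index linearly independent vectors, and let $Y_r=\sum_{i\in I_r}w_i\bg_i$. The vectors $a\bg_i$, with $a\in\cA$ and $i\in U$, generate a group isomorphic to some $\bZ^N$. Let $\chi_r$ be the characteristic function of $Y_r$ on the dual torus, which carries the uniform probability measure. Fourier inversion and H\"older's inequality give
\[
\Pr[Y_1+\dots+Y_{2h}=0]=\int\prod_{r=1}^{2h}\chi_r\le\prod_{r=1}^{2h}\Big(\int|\chi_r|^{2h}\Big)^{1/(2h)} .
\]
The integral of $|\chi_r|^{2h}$ is the probability that a sum of $h$ independent copies of $Y_r$ equals a sum of $h$ further independent copies. By linear independence, this happens exactly when the two coefficients of $\bg_i$ agree for every $i\in I_r$. The integral is thus $E_h(\mu)^{|I_r|}$, and the product is $E_h(\mu)^{|U|/(2h)}$.
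\end{proof}

\begin{theorem}\label{thm:converse}
For all $\nu\ge1$ we have $\delta_\cA(\nu)\le3\Psi_\cA(\nu)$.
\end{theorem}
\begin{proof}
Fix a distribution $\mu$ on $\cA$ and a positive integer $H$, and write $\gamma_h=\gamma_h(\mu)$. Consider an $\cA$-protocol with $n\le1.1\nu k$ and with $k$ large. For a set $U$ of coordinates and a set $S$ of nodes, let $F(U,S)$ be the space of vectors in $\bR^k$ that are supported in $U$ and orthogonal to all nodes in $S$. Call a pair $(U,F)$ \emph{$h$-spread} if $F=F(U,S)$ for some $S$, and if for every $T\subseteq U$ the projection of $F$ to the coordinates in $T$ has dimension at least $|T|/(2h)$.

We first choose a hard vector $\bw$. The space $F(U,S)$ depends only on the span of the restrictions to $U$ of the nodes in $S$, so it arises from some $S$ with $|S|\le|U|$. The number of $h$-spread pairs with $|U|=u\ge1$ is therefore at most
\[
\binom ku\sum_{j\le u}\binom nj\le\Big(\frac{\eu^2kn}{u^2}\Big)^u .
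\]
Draw the entries of $\bw$ independently from $\mu$. Given an $h$-spread pair, apply Lemma~\ref{lem:holder} to the columns in $U$ of a matrix whose rows are a basis of $F$. It gives $\Pr[\bw\perp F]\le\gamma_h^u$. So for $u\ge3\sqrt{\nu\gamma_h}\,k$, the probability that $\bw\perp F$ for some $h$-spread pair with $|U|=u$ is at most $(1.1\eu^2/9)^u\le0.91^u$. The sum of these bounds, over such $u$ and over $h\le H$, tends to zero with growing $k$. Hence there is a $\bw\in\cA^k$ such that for all $h\le H$,
\begin{equation}\label{eq:small}
(U,F)\text{ is $h$-spread and }\bw\perp F\quad\Longrightarrow\quad|U|\le3k\min\{1,\sqrt{\nu\gamma_h}\}.
\end{equation}

Let $S$ be a set of at most $\ell$ nodes whose span contains $\bw$. Then $\bw\perp F(U,S)$ for every $U$. Define
\[
\phi_h=\max_{U}\Big(\dim F(U,S)-\frac{|U|}{2h}\Big),
\]
and let $U_h$ attain the maximum. For $T\subseteq U_h$, the projection of $F(U_h,S)$ to $T$ has kernel $F(U_h\setminus T,S)$. Its image therefore has dimension $\dim F(U_h,S)-\dim F(U_h\setminus T,S)$, which is at least $|T|/(2h)$ by the maximality of $U_h$. Thus $(U_h,F(U_h,S))$ is $h$-spread, and $|U_h|$ obeys the bound in~\eqref{eq:small}.

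Since $\dim F(U,S)\le|U|$, we have $\phi_1\le|U_1|$. For $h\ge2$, using $U_h$ as a candidate in the definition of $\phi_{h-1}$ gives
\[
\phi_h-\phi_{h-1}\le\frac{|U_h|}{2(h-1)}-\frac{|U_h|}{2h}\le\frac{|U_h|}{h^2}.
\]
Taking $U$ to be the set of all coordinates gives $\phi_H\ge k-\ell-k/(2H)$. Adding up, we obtain
\[
1-\frac\ell k\le\frac1{2H}+3\sum_{h=1}^H\frac{\min\{1,\sqrt{\nu\gamma_h}\}}{h^2}.
\]
Let $k\to\infty$, then let $H\to\infty$, and take the infimum over $\mu$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Uniform and Logarithmic Quantization}\label{sec:quantizers}
We now consider two common quantizers. They turn out to be, essentially, the easiest and the hardest coefficient sets of their size.

\subsection{Arithmetic progressions}
For equally spaced levels, the universal encoding gives the optimal saving up to an absolute constant. A second construction, designed for these sets, attains the limiting front exactly.

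\begin{theorem}\label{thm:uniform}
Let $\cA_q$ be an arithmetic progression with $q\ge2$ elements.
\begin{enumerate}[label=(\alph*)]
\item For all $\nu\ge2$ we have $\delta_{\cA_q}(\nu)=\Theta\big(\log\nu/\log(q\nu)\big)$.
\item For every fixed $\alpha>0$, the optimal access ratio at redundancy $q^\alpha$ satisfies
\[
\lim_{q\to\infty}\big(1-\delta_{\cA_q}(q^\alpha)\big)=\frac1{1+\alpha}.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
In both parts, the upper bound on the saving is Lemma~\ref{lem:count}.

(a) Let $K=\lfloor\nu\rfloor$ and $t=\max\{4,\lceil2\log q/\log K\rceil\}$. Then $t\le K^{t/2}$ and $q\le K^{t/2}$, so $|\cA_q^{+t}|\le tq\le K^t$. Since $t=O(\log(q\nu)/\log\nu)$, Theorem~\ref{thm:protocol}(a) gives the claim.

(b) An affine change of the coefficient set costs one extra node, which holds the sum of all entries. So let $\cA_q=\{0,\dots,q-1\}$. Fix positive integers $a$ and $b$, on which the implied constants may now depend. For large $q$ we construct a protocol with
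\begin{equation}\label{eq:block}
k=a+b,\qquad\ell=a+1,\qquad n=O(q^{b/a}\log q).
\end{equation}
This suffices. If $b/a<\alpha$, then the redundancy is below $q^\alpha$ for large $q$, and among such $a$ and $b$ the ratio $(a+1)/(a+b)$ comes arbitrarily close to $1/(1+\alpha)$.

Let $B=\lfloor\frac12(q/2)^{1/a}\rfloor$, so that $(2B)^a\le q/2$ and $B^a=\Omega(q)$. Take as nodes the $aB^b$ vectors $(\mathbf e_i,\boldsymbol\xi)\in\bR^a\times\bR^b$, where $\mathbf e_i$ is a standard basis vector and $\boldsymbol\xi\in\{0,\dots,B-1\}^b$. For $\bu\in\bZ^a$, let
\[
P(\bu)=\Big\{\sum_{i=1}^a\xi_iu_i\ \Big|\ \xi_1,\dots,\xi_a\in\{0,\dots,B-1\}\Big\}.
\]
Every vector in $\{\bu\}\times P(\bu)^b$ is a combination of $a$ of these nodes, with coefficients $u_1,\dots,u_a$.

We move a given $\bw=(\bw',\bw'')\in\cA_q^a\times\cA_q^b$ into this form by adding an offset $\bz=(\bz',\bz'')$. Draw $\bz'$ uniformly from $\cA_q^a$, and independently draw $\bz''$ uniformly from $I^b$, where $I=\{-q+1,\dots,2aBq-q\}$ has $2aBq$ elements. Put $\bu=\bw'+\bz'$, and say that $\bz$ \emph{serves} $\bw$ if $\bw''+\bz''\in P(\bu)^b$.

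There are fewer than $(2B)^a\le q/2$ nonzero integer vectors of length $a$ with entries of absolute value below $B$, and each is orthogonal to $\bu$ with probability at most $1/q$. Hence $|P(\bu)|=B^a$ with probability at least $1/2$. Moreover, $P(\bu)\subseteq[0,2a(B-1)q]$, so $P(\bu)-w\subseteq I$ for every $w\in\cA_q$. The probability that $\bz$ serves $\bw$ is therefore at least
\[
p=\frac12\Big(\frac{B^a}{2aBq}\Big)^b=\Omega(B^{-b}).
\]
Draw $N=\lfloor p^{-1}(a+b)\ln q\rfloor+1$ offsets independently. Since $q^{a+b}(1-p)^N<1$, in some outcome every $\bw$ is served by one of them. Add these $N=O(q^{b/a}\log q)$ offsets as nodes. Then each $\bw=(\bw+\bz)-\bz$ is a combination of $a+1$ nodes, which proves~\eqref{eq:block}.
\end{proof}

\subsection{Dissociated sets}
The levels $\{1,2,4,\dots,2^{q-1}\}$ of a logarithmic quantizer form a dissociated set, and so do $q$ generic real numbers. Any large dissociated subset limits the saving.

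\begin{lemma}\label{lem:diss}
If $\cA$ contains a nonempty dissociated set $\cB$, then $\delta_\cA(\nu)=O(\sqrt\nu\,|\cB|^{-1/4})$.
\end{lemma}
\begin{proof}
Let $\mu$ be uniform on $\cB$. By~\ref{F:rudin} we have $\gamma_h(\mu)\le\sqrt{C_1h/|\cB|}$, and hence $\Psi_\cA(\nu)\le\sqrt\nu\,(C_1/|\cB|)^{1/4}\sum_hh^{-7/4}$. Apply Theorem~\ref{thm:converse}.
\end{proof}

\begin{corollary}\label{cor:log}
Let $2\le\nu\le\sqrt q$. Every set $\cA$ of size $q$ has $\delta_\cA(\nu)=\Omega(\sqrt\nu\,q^{-1/4}/\log^5q)$, and every dissociated set of size $q$ has $\delta_\cA(\nu)=O(\sqrt\nu\,q^{-1/4})$. For fixed $\alpha$ and $q\to\infty$, the saving of dissociated sets at redundancy $q^\alpha$ tends to zero if $0<\alpha<1/2$, and the saving of all sets stays bounded away from zero if $\alpha>1/2$.
\end{corollary}
\begin{proof}
The upper bounds follow from Lemma~\ref{lem:diss}, and the first lower bound from~\eqref{eq:psi} and Theorem~\ref{thm:main}. For $\alpha>1/2$, use the last inequality of Theorem~\ref{thm:main} with $\Psi_\cA(\sqrt q)\ge1$ and $\eta=\min\{1,2\alpha-1\}$.
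\end{proof}

\section{Coefficient Complexity and Joint Computation}\label{sec:complexity}
Recall that $C(\cA)$ is the least $\theta$ such that $\cA$ is contained in a sum of $\theta$ two-element sets. The next theorem shows how much it reveals about the tradeoff. At constant redundancy, the saving tends to zero exactly when the complexity tends to infinity. However, sets of the same complexity can have savings that differ by a fourth power.

Let $\beta_1,\dots,\beta_\theta\in\bR$ be linearly independent over $\bQ$, and let $\cQ_\theta=\{\pm\beta_1\}+\dots+\{\pm\beta_\theta\}$. This set has $2^\theta$ elements, so its complexity is exactly $\theta$.

\begin{theorem}\label{thm:complexity}
If $C(\cA)=\theta\ge2$ and $\nu\ge2$, then
\[
\Omega\Big(\frac1{\theta\log\theta}\Big)\le\delta_\cA(\nu)\le O\Big(\frac{\sqrt\nu}{\theta^{1/4}}\Big).
\]
For fixed $\nu$, the left side is attained up to a constant factor by $\cQ_\theta$. The right side is attained up to a factor $O(\log^5\theta)$ by any set of $\theta+1$ numbers that are linearly independent over $\bQ$.
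\end{theorem}
\begin{proof}
The $t$-fold sumset of a two-element set has $t+1$ elements. Hence $|\cA^{+t}|\le(t+1)^\theta$, which is at most $2^t$ for some $t=O(\theta\log\theta)$. Theorem~\ref{thm:protocol}(a) gives the left inequality.

Let $\cB$ be a maximal dissociated subset of $\cA$. By maximality, each element of $\cA$ is a combination of the elements of $\cB$ with coefficients in $\{0,\pm1\}$. Since $\{0,\pm b\}=\{0,b\}+\{0,-b\}$, we get $\theta\le2|\cB|$. Lemma~\ref{lem:diss} gives the right inequality.

For the uniform distribution $\mu$ on $\cQ_\theta$, linear independence gives
\[
E_h(\mu)=\Big(4^{-h}\binom{2h}h\Big)^\theta\le(2h)^{-\theta/2},
\qquad\text{so that}\qquad\sqrt{\gamma_h(\mu)}\le(2h)^{-\theta/(8h)} .
\]
The last quantity is at most $2^{-\sqrt\theta/8}$ for $h\le\sqrt\theta$. For $h>\sqrt\theta$ it is at most $2^{-N/h}$, where $N=\theta\log\theta/16$. In the sum $\sum_hh^{-2}2^{-N/h}$, each term with $h\le N$ is $O(1/N^2)$, and the other terms add up to $O(1/N)$. Therefore $\Psi_{\cQ_\theta}(\nu)=O(\sqrt\nu/(\theta\log\theta))$, and Theorem~\ref{thm:converse} applies.

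Finally, a sum of $r$ two-element sets spans a space of dimension at most $r+1$ over $\bQ$. So a set $\{a_0,\dots,a_\theta\}$ of independent numbers has complexity at least $\theta$. Its complexity is at most $\theta$, since it lies in $a_0+\sum_{i=1}^\theta\{0,a_i-a_0\}$. For large $\theta$, Corollary~\ref{cor:log} gives the claimed saving for this set.
\end{proof}

In \emph{joint computation}~\cite[Sec.~VI]{RRT}, the user is given $\bw^{(1)},\dots,\bw^{(\theta)}\in\{\pm1\}^k$, and must obtain all $\theta$ inner products from one set of $\ell$ nodes. Over a finite field, the corresponding parameter is the generalized covering radius~\cite{EFS}, for which the sphere-covering bound was recently shown to be asymptotically tight~\cite{LSW}. Over $\bR$, counting allows a saving of order $1/\theta$ at constant redundancy, and this is not attainable.

\begin{corollary}\label{cor:joint}
For fixed $\nu\ge2$, the optimal saving for the joint computation of $\theta\ge2$ queries with $\{\pm1\}$ coefficients is $\Theta(1/(\theta\log\theta))$, with constants that depend only on $\nu$.
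\end{corollary}
\begin{proof}
The vectors $\bw=\sum_i\beta_i\bw^{(i)}$ are exactly the elements of $\cQ_\theta^k$. A joint protocol is thus a $\cQ_\theta$-protocol, and the upper bound follows from Theorem~\ref{thm:complexity}. Conversely, by the independence of the $\beta_i$, a path that is balanced for $\bw$ is balanced for every $\bw^{(i)}$. The nodes used in Lemma~\ref{lem:decode} depend only on the paths. Hence the nodes that Theorem~\ref{thm:protocol}(a) selects for $\bw$ serve all $\theta$ queries.
\end{proof}

\section{Discussion}\label{sec:discussion}
We have shown that the additive energies of a coefficient set determine its optimal saving up to a polylogarithmic factor, and that a single encoding comes within this factor for all sets. In particular, the choice of quantization levels matters for every linear encoding, and not only for a particular protocol.

The polylogarithmic factor is absent for arithmetic progressions, and for the sets $\cQ_\theta$ at fixed redundancy. We do not know whether it is needed in general, and we have not tried to minimize its exponent. The results are asymptotic. The universal encoding needs graphs whose size is exponential in the length of the balanced paths, so its performance at moderate $k$ is a separate question. For fixed $\cA$ and $\nu$ the paths have bounded length, so the nodes to be accessed can be found in time polynomial in $k$.

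Two exact questions remain open. The first is the Pareto front for small sets, beginning with $\{\pm1\}$, where our bounds do not narrow the constant gap between the protocols of~\cite{RRT} and the converse of~\cite{LW}. The second is the limiting front of dissociated sets at redundancy $q^\alpha$ for $\alpha\ge1/2$, which would be the counterpart of Theorem~\ref{thm:uniform}(b).

\end{document}
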